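\documentclass[12pt]{article}
\usepackage[left=1in,right=1in,top=1in,bottom=1.5in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}

\title{Systems of cross-$t$-intersecting families\\ and the profile problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider any number of uniform families, of any uniformities, in which prescribed pairs have to be cross-$t$-intersecting. We prove that every linear function of their sizes is maximized by Boolean combinations of Frankl families. This reduces each such problem to one about $1$-intersecting families.

We apply this to Katona's problem on the convex hull of the profiles of $t$-intersecting families, and solve it up to a factor of two for all $n$ and $t$. On sizes below $(n+t)/2$ the solution is exact. As a by-product we get a proof of the Complete Intersection Theorem that involves no computation.
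\end{abstract}
MSc classification: 05D05

\section{Introduction}

Fix integers $n\ge t\ge 1$ and write $[n]=\{1,\ldots,n\}$. For $\F\subset 2^{[n]}$ let $\F^{(k)}=\F\cap\binom{[n]}k$. Families $\A,\B$ are \textit{cross-$t$-intersecting} if $|A\cap B|\ge t$ for all $A\in \A$, $B\in\B$, and $\A$ is \textit{$t$-intersecting} if this holds with $\B=\A$. For $t=1$ the letter $t$ is dropped. A family is \textit{up-closed} if it contains all supersets of its members.

The basic $t$-intersecting families are the \textit{Frankl families}
$$\F_r=\{A\subset[n]: |A\cap[t+2r]|\ge t+r\},\qquad r\in R:=\{0,1,\ldots,\lfloor (n-t)/2\rfloor\}.$$
The Erd\H os--Ko--Rado theorem \cite{EKR} was brought to its final form by the following result.

\begin{thm}[Ahlswede and Khachatrian \cite{AK}]\label{thmak}
If $n>2k-t$ and $\A\subset\binom{[n]}k$ is $t$-intersecting, then $|\A|\le\max_{r\in R}|\F_r^{(k)}|$.
\end{thm}

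For two families, the theorem of Hilton and Milner \cite{HM} on the case $t=1$ was extended as follows (see also Wang and Zhang \cite{WZ}).

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmfk}
Let $k>t$ and $n>2k-t$. If $\A,\B\subset\binom{[n]}k$ are non-empty and cross-$t$-intersecting, then $|\A|+|\B|\le 1+|\{C\in\binom{[n]}k:|C\cap[k]|\ge t\}|$.
\end{thm}

In both theorems a linear function of sizes is maximized under a given pattern of intersection conditions. We treat all patterns at once. A \textit{system} consists of
\begin{itemize}
\item a finite set $V$ with an integer $0\le k_v\le n$ for each $v\in V$;
\item a set of \textit{edges} $uv$ on $V$, loops allowed, with $k_u+k_v<n+t$;
\item a set of \textit{arcs} $(u,v)$ on $V$ with $k_u\le k_v$.
\end{itemize}
A \textit{solution} is a choice of families $\A_v\subset\binom{[n]}{k_v}$ such that $\A_u,\A_v$ are cross-$t$-intersecting for each edge $uv$, and $\A_v$ contains all $k_v$-element supersets of members of $\A_u$ for each arc $(u,v)$. Its \textit{size vector} is $(|\A_v|)_{v\in V}$. The restriction on the edges costs nothing, as two sets of total size at least $n+t$ always share $t$ elements.

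Define the \textit{type} of a set $A$ by $T(A)=\{r\in R: A\in\F_r\}$. Sets whose types intersect have at least $t$ common elements. Our first result says that extremal solutions need no other reason to be $t$-intersecting.

\begin{thm}\label{thmsys}
In any system, the size vector of every solution is a convex combination of size vectors of solutions of the form
\begin{equation}\label{eqtype}
\A_v=\Big\{A\in\binom{[n]}{k_v}: T(A)\in\U_v\Big\},
\end{equation}
where the families $\U_v\subset 2^R$ are up-closed, and $\U_u,\U_v$ are cross-intersecting for each edge $uv$.
\end{thm}

At the end of Section 3 we show that Frankl families alone would not suffice here. We also explain how the non-emptiness condition of Theorem \ref{thmfk} fits in.

The most natural system is formed by the levels of one $t$-intersecting family $\F\subset 2^{[n]}$. The \textit{profile} of $\F$ is the vector $f=(f_0,\ldots,f_n)$ with $f_k=|\F^{(k)}|$. Put
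$$\ell=\lfloor (n+t-1)/2\rfloor,\qquad k^*=n+t-1-k .$$
We call a size $k$ \textit{low} if $k\le\ell$ and \textit{high} otherwise. If $k$ is high, then $k^*$ is low. For $r\in R$ define the \textit{truncated Frankl families}
$$\F_{r,j}=\{A\in\F_r:|A|\ge j\}\cup\{A:|A|\ge n+t-j\}\quad (t\le j\le \ell),\qquad \F_{r,\ell+1}=\{A:|A|>\ell\}.$$
All of them are $t$-intersecting.

\begin{thm}[Erd\H os, Frankl and Katona \cite{EFK}]\label{thmefk}
Let $t=1$. The profile of any intersecting family is coordinatewise at most a convex combination of the profiles of the families $\F_{0,j}$.
\end{thm}

Katona \cite[Open problem 1]{Kat2} asks for the corresponding result for $t>1$. This amounts to finding the heaviest $t$-intersecting family for every non-negative weight that depends only on the size of a set. Solved cases include the constant weight (Katona \cite{Kat}), a single level (Theorem \ref{thmak}), the $p$-biased weights (see Filmus \cite{Fil}), and the weight that equals $1$ up to a given size and $0$ afterwards (Gu and Wu \cite{GW}). Further weights were treated by Bey and Engel \cite{BE}.

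Katona \cite{Kat} proved that the profile of a $t$-intersecting family satisfies
$$\delta_k(f):=\binom nk-f_k-f_{k^*}\ge 0\qquad\text{for every high }k.$$
We use the numbers $f_k$ for low $k$ and $\delta_k(f)$ for high $k$ as coordinates. They determine the profile, and one wants the former large and the latter small. It is enough to consider up-closed families, since adding supersets preserves $t$-intersection. Our second result solves Katona's problem up to a factor of two in these coordinates.

\begin{thm}\label{thmmain}
Let $n\ge t\ge1$ and $1\le\lambda\le2$. Let $f$ be the profile of an up-closed $t$-intersecting family in $2^{[n]}$. Then some convex combination $g$ of profiles of truncated Frankl families satisfies
\begin{equation}\label{eqmain}
\frac\lambda2\, f_k\le g_k\le \lambda f_k\ \text{ for all low }k,\qquad \delta_k(g)\le\lambda\,\delta_k(f)\ \text{ for all high }k.
\end{equation}
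\end{thm}

For $\lambda=2$ we get $g_k\ge f_k$ for all low $k$ simultaneously, while no deficit $\delta_k$ is more than doubled. In particular, for any non-negative weights on the low sizes, a Frankl family is optimal. Theorem \ref{thmak} is the case of one size. For $\lambda=1$ we get $g_k\ge f_k$ and $g_k+g_{k^*}\ge f_k+f_{k^*}$ for all high $k$, while at least half of each low level is retained.

We expect that the factor two is unnecessary, that is, that Theorem \ref{thmefk} holds for all $t$ with the families $\F_{r,j}$. We do not prove this, so Katona's problem in its exact form remains open.

The description of sets by walks and the use of reflections go back to Frankl \cite{Fr78,Fr87}. Comparing a family with two opposite modifications of it is an idea of Ahlswede and Khachatrian \cite{AK,AK2}. What is new here is a modification that preserves all sizes on average, applied to the \textit{least} shifted among the shifted extremal solutions, and its combination with Helly's theorem for intervals.

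\section{Preliminaries}

A \textit{walk} is a function $W:\{0,\ldots,n\}\to\mathbb Z$ with $|W(i)-W(i-1)|=1$ and $W(i)\equiv i\pmod 2$. The pointwise maximum and minimum of two walks are walks, so walks form a distributive lattice. We need the following inequality, where $X\vee Y=\{x\vee y:x\in X,y\in Y\}$ and similarly for $\wedge$.

\begin{lem}[Daykin \cite{Day}]\label{lemday}
Finite subsets $X,Y$ of a distributive lattice satisfy $|X||Y|\le|X\vee Y||X\wedge Y|$.
\end{lem}

Subsets of $[n]$ correspond bijectively to walks starting at $0$, via
$$W_A(i)=2|A\cap[i]|-i.$$
Thus $W_A(n)=2|A|-n$, and $r\in T(A)$ if and only if $W_A(t+2r)\ge t$. We write $A\preceq B$ if $W_A\le W_B$ pointwise.

We say that $A$ has a \textit{peak at $(i,h)$} if $1\le i<n$, $W_A(i)=h$ and $W_A(i\pm1)=h-1$. \textit{Lowering} this peak replaces the element $i$ by $i+1$. It decreases $W_A(i)$ by $2$ and changes no other value of the walk. By parity, it changes the type if and only if $h=t$.

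\begin{cla}\label{cladown}
If $C\preceq A$ and $|C|=|A|$, then $C$ can be obtained from $A$ by repeatedly lowering peaks.
\end{cla}

\begin{proof}
Let $C\ne A$. Among the $i$ with $W_A(i)>W_C(i)$ choose one with the largest $W_A(i)$. Then $0<i<n$. If $W_A$ were larger at a neighbour of $i$, it would exceed $W_C$ there as well, contrary to the choice of $i$. So $A$ has a peak at $i$. After lowering it the walk is still at least $W_C$, by parity, and we continue.
\end{proof}

For $i<j$ the \textit{shift} $S_{i,j}$ acts on a family by replacing $j$ with $i$ in each member that contains $j$ but not $i$, unless the resulting set is already a member. A family fixed by all shifts is \textit{shifted}. It is standard (see \cite{Fr87}) that shifts preserve sizes and the cross-$t$-intersecting property, and that finitely many simultaneous shifts make any given families shifted.

Shifts also preserve the condition imposed by an arc $(u,v)$. Indeed, this condition says that $\A_u$ is cross-intersecting with $\{[n]\setminus B: B\in\binom{[n]}{k_v}\setminus\A_v\}$, and forming the latter family commutes with $S_{i,j}$. Hence every solution has the same size vector as a \textit{shifted solution}, that is, one in which all families are shifted. The next lemma is essentially from \cite{Fr87}.

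\begin{lem}\label{lemshift}
Families $\A_v\subset\binom{[n]}{k_v}$, $v\in V$, form a shifted solution if and only if the following hold.

\noindent{\rm (a)} If $u=v$ or $(u,v)$ is an arc, $A\in\A_u$, $|B|=k_v$ and $A\preceq B$, then $B\in\A_v$.

\noindent{\rm (b)} If $uv$ is an edge, $A\in\A_u$ and $B\in\A_v$, then $W_A(i)+W_B(i)\ge2t$ for some $i$.
\end{lem}

\begin{proof}
The conditions are sufficient, since shifting a set or adding elements to it raises its walk, and since $2|A\cap B|\ge W_A(i)+W_B(i)$.

Now take a shifted solution. In (a), the set $B_0$ of the $k_u$ smallest elements of $B$ satisfies $A\preceq B_0$. By Claim \ref{cladown} and shiftedness $B_0\in\A_u$, and so $B\in\A_v$.

Suppose that (b) fails, and take a violating pair $A,B$ with $|A\cap B|$ minimal. Then $s(i):=|A\cap[i]|+|B\cap[i]|\le i+t-1$ for all $i$. Let $j=\max(A\cap B)$. We have $|(A\cup B)\cap[j]|=s(j)-|A\cap B|<j$, so there is a largest $p<j$ outside $A\cup B$. For $p\le i<j$ we have $s(j)-s(i)\ge j-i+1$, and thus $s(i)\le i+t-2$. Therefore $A$ and $(B\setminus\{j\})\cup\{p\}\in\A_v$ form a violating pair with a smaller intersection, a contradiction.
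\end{proof}

\section{Proof of Theorem \ref{thmsys}}

Let $(\A_v)$ be a shifted solution. Call $A\in\A_v$ \textit{critical at $(i,h)$} if $A$ has a peak at $(i,h)$ and lowering this peak gives a set outside $\A_v$. When $i$ is fixed, we denote the lowered set by $A^-$.

\begin{lem}\label{lemexch}
Fix $i$ and integers $h\ne h'$ with $h+h'=2t$. For all $v\in V$ simultaneously, add to $\A_v$ the sets $A^-$ with $A\in\A_v$ critical at $(i,h)$, and delete from $\A_v$ the sets critical at $(i,h')$. The resulting families $\A_v'$ form a shifted solution.
\end{lem}

\begin{proof}
We verify the two conditions of Lemma \ref{lemshift}. Criticality always refers to the original families.

(a) Let $u=v$ or let $(u,v)$ be an arc. We start with an observation:
\begin{equation}\label{eqobs}
\text{if }C\in\A_u,\ C\preceq B\text{ and }B\in\A_v\text{ is critical at }(i,h'),\text{ then so is }C.
\end{equation}
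Indeed, $B^-\notin\A_v$, so $C\not\preceq B^-$. This forces $W_C(i)=h'$, and $W_C(i\pm1)\le W_B(i\pm1)=h'-1$. Thus $C$ has a peak at $(i,h')$, and $C^-\preceq B^-$ gives $C^-\notin\A_u$.

Let $A\in\A_u'$, $|B|=k_v$ and $A\preceq B$. If $A\in\A_u$, then $B\in\A_v$, and $B$ is not deleted by (\ref{eqobs}). Otherwise $A=C^-$, where $C\in\A_u$ is critical at $(i,h)$. There are two cases.

If $W_B(i)\ge h$, then $C\preceq B$. So $B\in\A_v$, and $B$ is not deleted by (\ref{eqobs}), because $h\ne h'$.

If $W_B(i)=h-2$, then $W_B(i\pm1)=h-1$. So $B=D^-$ for a set $D$ with a peak at $(i,h)$, and $D\in\A_v$ because $C\preceq D$. If $B\notin\A_v$, then $B$ is added. If $B\in\A_v$, then it is not deleted, as it has no peak at $i$.

(b) Let $uv$ be an edge, $A\in\A_u'$ and $B\in\A_v'$. We may assume that $A$ is an added set, say $A=C^-$ with $C\in\A_u$.

First let $B\in\A_v$, and suppose that $W_A+W_B<2t$ everywhere. The function $W_C+W_B$ takes even values and reaches $2t$, so it equals $2t$ at $i$ and is smaller at $i\pm1$. Hence $B$ has a peak at $(i,h')$. Moreover, $W_C+W_{B^-}=W_A+W_B<2t$, so $B^-\notin\A_v$. Thus $B$ was deleted, a contradiction.

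Now let $B=D^-$ be an added set as well. If $h>t$, then $W_A(i-1)+W_B(i-1)=2h-2\ge2t$. If $h<t$, then $W_C+W_D$ reaches $2t$ at a point other than $i$, and there it coincides with $W_A+W_B$.
\end{proof}

It suffices to show that every vertex $x$ of the convex hull of the size vectors belongs to a solution of the form (\ref{eqtype}). Define the \textit{area} of a set $A$ as $\sum_iW_A(i)$, and the area of a solution as the total area of the members of all its families. Among the shifted solutions with size vector $x$, let $(\A_v)$ have the \textit{smallest} area.

\begin{cla}\label{clacrit}
No member of any $\A_v$ is critical at a point $(i,h)$ with $h\ne t$.
\end{cla}

\begin{proof}
Suppose otherwise. Apply Lemma \ref{lemexch} once with $(h,h')=(h,2t-h)$ and once with the two heights interchanged. Every set $A$ that is critical at one of these two points is deleted in one of the two new solutions, and $A^-$ is added in the other. So the average of their size vectors is $x$. Since $x$ is a vertex, both size vectors equal $x$. As $A^-$ has smaller area than $A$, the average of their areas is less than the area of $(\A_v)$, a contradiction.
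\end{proof}

Let $\U_v$ consist of all subsets of $R$ that contain $T(A)$ for some $A\in\A_v$.

To prove (\ref{eqtype}), let $A\in\A_v$, $|B|=k_v$ and $T(B)\supset T(A)$. The set $C$ with $W_C=\min(W_A,W_B)$ has size $k_v$ and type $T(A)$. By Claim \ref{cladown} we can pass from $A$ to $C$ by lowering peaks. The type never changes on the way, so none of these peaks has height $t$. Claim \ref{clacrit} gives $C\in\A_v$, and then $B\in\A_v$ because $C\preceq B$.

It remains to show that $T(A)\cap T(B)\ne\emptyset$ whenever $uv$ is an edge, $A\in\A_u$ and $B\in\A_v$. Lowering a peak of height other than $t$ keeps a set in its family and preserves its type. So we may assume that all peaks of $A$ and $B$ have height $t$. By Lemma \ref{lemshift} there is an $i$ with $W_A(i)+W_B(i)\ge 2t$.

Suppose that $W_A(i)>t$. Then $W_A$ increases on $[i,n]$, as otherwise $A$ would have a peak higher than $t$. Hence $W_A+W_B$ does not decrease on $[i,n]$, and
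$$2(k_u+k_v-n)=W_A(n)+W_B(n)\ge 2t,$$
contrary to the definition of an edge. The same applies to $B$. Therefore $W_A(i)=W_B(i)=t$. This means that $i=t+2r$ for some $r\in T(A)\cap T(B)$, which completes the proof of Theorem \ref{thmsys}. \qed

\medskip
\noindent\textbf{Remarks.} 1. Proper Boolean combinations do occur. Let $n=8$ and $t=2$. Take vertices $u,w,v$ with $k_u=k_w=3$, $k_v=4$, edges $uw,wv$, and loops at $u$ and $v$. We maximize $10|\A_u|+|\A_w|+10|\A_v|$. The solution $\A_u=\F_0^{(3)}$, $\A_w=\F_0^{(3)}\cap\F_1^{(3)}$, $\A_v=\F_1^{(4)}$ has value $60+2+170=232$.

Suppose instead that each family is empty, complete, or a copy of some $\F_r^{(k)}$. The non-empty Frankl families have $6$ or $4$ members for $k=3$, and $15$ or $17$ members for $k=4$. So a value above $230$ requires $\A_u\cong\F_0^{(3)}$, $\A_v\cong\F_1^{(4)}$ and $\A_w\ne\emptyset$. But then all members of $\A_w$ contain a fixed pair and lie in a fixed $4$-set. Thus $1\le|\A_w|\le2$, which is impossible.

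2. Suppose that some of the families are required to be non-empty, as in Theorem \ref{thmfk}. A non-empty shifted $\A_v$ contains $[k_v]$, whose only possible peak is at $(k_v,k_v)$. So Claim \ref{clacrit} survives except at the points $(k_v,k_v)$ and $(k_v,2t-k_v)$. The argument for (\ref{eqtype}) then gives extremal families that are Boolean combinations of the $\F_r$ and of the families $\{A:A\supset[k_v]\}$ and $\{A:|A\cap[k_v]|\ge t\}$. The last two are the extremal families of Theorem \ref{thmfk}.

\section{Proof of Theorem \ref{thmmain}}

Consider the system with $V=\{0,\ldots,n\}$ and $k_v=v$, with all admissible edges and loops, and with the arcs $(k,k+1)$. Its solutions are the sequences of levels of up-closed $t$-intersecting families. The inequalities (\ref{eqmain}) are preserved under convex combinations of pairs $(f,g)$. By Theorem \ref{thmsys} we may therefore assume that $f$ is the profile of a family $\F$ whose levels have the form (\ref{eqtype}). These levels are shifted, so Lemma \ref{lemshift} applies to them. Any two low sizes form an edge, and so
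\begin{equation}\label{eqint}
T(A)\cap T(B)\ne\emptyset\quad\text{for all }A,B\in\F\text{ of low size, including }A=B.
\end{equation}
If $\F$ has no member of low size, take for $g$ the profile of $\F_{0,\ell+1}$. It has $g_k=0$ for low $k$ and $\delta_k(g)=0$ for high $k$, so (\ref{eqmain}) holds. Assume from now on that $\F$ has such a member.

We say that a walk \textit{visits} the line at $i$ if its value at $i$ is $t-1$. \textit{Reflecting} a walk $W$ on an interval means replacing $W$ by $2(t-1)-W$ there. By parity, there are no visits at the points $t+2r$.

Let $A$ have low size, and suppose that $W_A$ has a visit. Let $\alpha(A)$ and $\beta(A)$ be its first and last visits. Both ends of $W_A$ are at height at most $t-1$, so $W_A<t-1$ outside $[\alpha(A),\beta(A)]$. Hence
$$T(A)\subset I(A):=\{r\in R:\alpha(A)<t+2r<\beta(A)\}.$$
By (\ref{eqint}), the members of $\F$ of low size have visits, and their intervals $I(A)$ intersect pairwise. By Helly's theorem for intervals, they have a common element $r$. We fix this $r$ and put $m=t+2r$. For low $k$ define
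$$c_k=\frac{|\F^{(k)}\cap\F_r|}{|\F_r^{(k)}|}\quad\text{if }k\ge t+r,\qquad c_k=0\quad\text{if }k<t+r .$$
In the second case $\F_r^{(k)}$ is empty. For high $k$ put
$$d_k=\binom nk-|\F_r^{(k)}|-|\F_r^{(k^*)}| .$$

\begin{lem}\label{lemlevels}
{\rm 1.} For low $k$ we have $c_k|\F_r^{(k)}|\le f_k\le\min(1,2c_k)\,|\F_r^{(k)}|$.

\noindent{\rm 2.} $c_k\le c_{k+1}$ for $k<\ell$.

\noindent{\rm 3.} For high $k$ we have $d_k\ge0$ and $\delta_k(f)\ge c_{k^*}d_k$.
\end{lem}

\begin{proof}
1. The lower bound is clear. Let $\mathcal H$ consist of the $k$-sets whose walks have a visit before $m$ and a visit after $m$. It contains $\F_r^{(k)}$, and by the choice of $r$ it contains $\F^{(k)}$.

For $A\in\mathcal H$, reflect $W_A$ on $[\alpha(A),\beta(A)]$ and call the resulting set $\tilde A$. This is an involution of $\mathcal H$, and the types $T(A),T(\tilde A)$ partition $I(A)$. Since $r\in I(A)$, exactly one of $A,\tilde A$ lies in $\F_r$. By (\ref{eqint}), at most one of them lies in $\F$. Therefore
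\begin{equation}\label{eqak}
f_k\le|\mathcal H|/2=|\F_r^{(k)}|.
\end{equation}

Next, for $A\in\mathcal H$ reflect $W_A$ between its last visit before $m$ and its first visit after $m$. This is another involution of $\mathcal H$. If $A\notin\F_r$, then it raises the walk and produces a member of $\F_r$. By Lemma \ref{lemshift}(a) it maps $\F^{(k)}\setminus\F_r$ injectively into $\F^{(k)}\cap\F_r$. Thus $f_k\le 2c_k|\F_r^{(k)}|$.

2. We may assume that $k\ge t+r$. Identify sets with their walks, and let $X=\F^{(k)}\cap\F_r$ and $Y=\F_r^{(k+1)}$. Then $X\wedge Y\subset\F_r^{(k)}$, and $X\vee Y\subset\F^{(k+1)}\cap\F_r$ by Lemma \ref{lemshift}(a). Lemma \ref{lemday} gives $c_k\le c_{k+1}$.

3. The walk of a $k$-set $B$ ends above $t-1$, so it has a first visit. Call $B$ \textit{early} if this visit is before $m$, and \textit{late} otherwise. No late set lies in $\F_r$.

For early $B$, reflect $W_B$ from its first visit to the end and call the resulting set $B'$. The map $B\mapsto B'$ is a bijection from the early $k$-sets to the $k^*$-sets with a visit before $m$. Moreover, $B\notin\F_r$ if and only if $B'\in\F_r$. So exactly $|\F_r^{(k^*)}|$ early sets lie outside $\F_r$, and $d_k$ is the number of late sets. In particular, $d_k\ge0$.

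We have $W_B+W_{B'}\le2t-2$ everywhere, and $k,k^*$ form an edge. By Lemma \ref{lemshift}(b), $B'\in\F$ implies $B\notin\F$. Every member of $\F^{(k^*)}$ has a visit before $m$. Hence at least $f_{k^*}$ early sets are missing from $\F$.

It remains to find $c_{k^*}d_k$ late sets missing from $\F$. We may assume that $k^*\ge t+r$. Let $X$ be the set of walks of the members of $\F^{(k^*)}\cap\F_r$, and let
$$Y=\{2(t-1)-W_B: B\text{ is a late $k$-set}\}.$$
Thus $Y$ consists of all walks that start at $2t-2$, are at least $t$ on $[0,m]$, and end at $2k^*-n$. Take $P\in X$ and $Q\in Y$. The walk $P\wedge Q$ starts at $0$, ends at $2k^*-n$ and is at least $t$ at $m$. So it is the walk of a member of $\F_r^{(k^*)}$. The walk $P\vee Q$ lies in $Y$, and the corresponding late set $B$ satisfies $P+W_B\le 2t-2$ everywhere. So $B\notin\F$ by Lemma \ref{lemshift}(b). By Lemma \ref{lemday}, the number of late sets missing from $\F$ is at least
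$$|X\vee Y|\ge\frac{|X||Y|}{|\F_r^{(k^*)}|}=c_{k^*}d_k .$$
Altogether $\binom nk-f_k\ge f_{k^*}+c_{k^*}d_k$, as required.
\end{proof}

Put $\gamma_k=\min(1,\lambda c_k)$ for low $k$. This sequence vanishes for $k<t$, and it is non-decreasing by part 2 of Lemma \ref{lemlevels}. So there is a random integer $J\in\{t,\ldots,\ell+1\}$ with $\Pr(J\le k)=\gamma_k$ for all low $k$. Let $g$ be the expected profile of $\F_{r,J}$.

For low $k$, the $k$-th level of $\F_{r,j}$ is $\F_r^{(k)}$ if $j\le k$, and is empty otherwise. Hence $g_k=\gamma_k|\F_r^{(k)}|$. Since $\frac\lambda2\min(1,2c_k)\le\gamma_k\le\lambda c_k$, part 1 gives $\frac\lambda2f_k\le g_k\le\lambda f_k$.

For high $k$, the profile of $\F_{r,j}$ has $\delta_k=d_k$ if $j\le k^*$. Otherwise its $k$-th level is complete and its $k^*$-th level is empty, so $\delta_k=0$. By part 3,
$$\delta_k(g)=\gamma_{k^*}d_k\le\lambda c_{k^*}d_k\le\lambda\,\delta_k(f).$$
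This proves (\ref{eqmain}) and Theorem \ref{thmmain}. \qed

\medskip
Theorem \ref{thmak} needs only Theorem \ref{thmsys} and the first reflection (\ref{eqak}). The factor two enters only through the second reflection in part 1 of Lemma \ref{lemlevels}.

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede, L.H. Khachatrian, \textit{The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem{AK2} R. Ahlswede, L.H. Khachatrian, \textit{A pushing-pulling method: new proofs of intersection theorems}, Combinatorica 19 (1999), 1--15.

\bibitem{BE} C. Bey, K. Engel, \textit{Old and new results for the weighted $t$-intersection problem via AK-methods}, in: Numbers, Information and Complexity, Kluwer (2000), 45--74.

\bibitem{Day} D.E. Daykin, \textit{A lattice is distributive iff $|A||B|\le|A\vee B||A\wedge B|$}, Nanta Math. 10 (1977), 58--60.

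\bibitem{EKR} P. Erd\H os, C. Ko, R. Rado, \textit{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{EFK} P.L. Erd\H os, P. Frankl, G.O.H. Katona, \textit{Extremal hypergraph problems and convex hulls}, Combinatorica 5 (1985), 11--26.

\bibitem{Fil} Y. Filmus, \textit{The weighted complete intersection theorem}, J. Combin. Theory Ser. A 151 (2017), 84--101.

\bibitem{Fr78} P. Frankl, \textit{The Erd\H os--Ko--Rado theorem is true for $n=ckt$}, Colloq. Math. Soc. J\'anos Bolyai 18 (1978), 365--375.

\bibitem{Fr87} P. Frankl, \textit{The shifting technique in extremal set theory}, in: Surveys in Combinatorics 1987, Cambridge University Press, 81--110.

\bibitem{FK} P. Frankl, A. Kupavskii, \textit{Uniform $s$-cross-intersecting families}, Combin. Probab. Comput. 26 (2017), 517--524.

\bibitem{GW} J. Gu, B. Wu, \textit{Extremal $t$-intersecting families in the truncated Boolean lattice}, arXiv:2611.25346.

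\bibitem{HM} A.J.W. Hilton, E.C. Milner, \textit{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{Kat} G.O.H. Katona, \textit{Intersection theorems for systems of finite sets}, Acta Math. Acad. Sci. Hungar. 15 (1964), 329--337.

\bibitem{Kat2} G.O.H. Katona, \textit{Around the Complete Intersection Theorem}, arXiv:1602.02634.

\bibitem{WZ} J. Wang, H. Zhang, \textit{Nontrivial independent sets of bipartite graphs and cross-intersecting families}, J. Combin. Theory Ser. A 120 (2013), 129--141.

\end{thebibliography}
\end{document}
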